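\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BI}{\mathcal{BI}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title[Minimal normal generating sets for level $m$ braid groups]{Minimal normal generating sets for the level $m$ congruence subgroups of braid groups}
\author{Claude}
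\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banerjee and Huxford showed that for $n\geq5$ the level $m$ congruence subgroup $B_n[m]$ of the braid group is normally generated by three braids. We find the least number of normal generators for all $n\geq3$ and $m\geq1$: it is one if $4\nmid m$ and two if $4\mid m$. The generators are explicit. We also prove for $n\geq5$ that $B_n[m]$ is generated by $m$th powers of half-twists and squares of Dehn twists about curves surrounding three points if and only if $3\nmid m$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $m\geq1$ and $n\geq3$, and let $\sigma_1,\ldots,\sigma_{n-1}$ be the Artin generators of the braid group $B_n$. The conjugates of $\sigma_1$ are called \emph{half-twists}, and $\ncl{R}$ denotes the normal closure of a set $R$. We begin with the objects that appear in our results.

\subsection*{The level $\boldsymbol{m}$ congruence subgroup}
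Setting $t=-1$ in the unreduced Burau representation gives the \emph{integral Burau representation}
\[
  \rho_n\colon B_n\to\GL_n(\ZZ),\qquad
  \sigma_i\mapsto I_{i-1}\oplus\begin{psmallmatrix}2&1\\-1&0\end{psmallmatrix}\oplus I_{n-i-1}.
\]
Its kernel is the \emph{braid Torelli group} $\BI_n$. The kernel of its reduction modulo $m$ is the \emph{level $m$ congruence subgroup} $B_n[m]$.

\subsection*{The Torelli twists}
Put
\[
  \tau_3\coloneqq(\sigma_1\sigma_2)^6,\qquad
  \tau_3'\coloneqq(\sigma_2\sigma_3)^6,\qquad
  \tau_5\coloneqq(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}.
\]
These are squares of Dehn twists about curves surrounding $3$, $3$ and $5$ points, and they lie in the braid Torelli group. Banerjee and Huxford \cite{BH24} proved for $n\geq5$ that $B_n[m]$ is generated by $\BI_n$ and the $m$th powers of half-twists. Using \cite{BMP15}, they deduced
\begin{equation}\label{eq:BH}
  B_n[m]=\ncl{\sigma_1^m,\ \tau_3,\ \tau_5}\qquad(n\geq5).
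\end{equation}
They also showed that the first statement fails for $n=3,4$ and $m\geq6$. In that range they reduced the search for normal generators to the same problem in $\SL_2(\ZZ)$.

Our main theorem gives the optimal number of normal generators, with no excluded cases. (For two strands, $B_2[m]=\langle\sigma_1^m\rangle$.)

\begin{maintheorem}\label{thm:main}
Let $n\geq3$ and $m\geq1$. The least number of elements that normally generate $B_n[m]$ in $B_n$ is $1$ if $4\nmid m$, and is $2$ if $4\mid m$.
\end{maintheorem}

Thus $B_n[m]$ is generated by a single conjugacy class of braids exactly when $4\nmid m$. The upper bounds are attained by the following braids.

\begin{maintheorem}\label{thm:explicit}
Let $m\geq1$, and write $m=qs$ with $q$ a power of $2$ and $s$ odd.
\begin{enumerate}[label=(\alph*)]
\item Let $n\geq5$, and for $k\in\ZZ$ put $\beta_k\coloneqq\tau_3\,(\tau_3')^{3k-1}\tau_5^{-k}$. Then $B_n[m]=\ncl{\sigma_1^m,\beta_1}$. If $4\nmid m$, then
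\[
  B_n[m]=\ncl{\sigma_1^m\beta_k},\qquad\text{where }k=\lfloor(m+1)/4\rfloor.
\]
\item Let $n=3,4$ and $4\nmid m$. Choose integers $j,k$ with $2j\equiv1\pmod s$ and $3j+s+12k=\pm\gcd(m,12)$. Then $B_n[m]=\ncl{\xi}$, where
\[
  \xi\coloneqq(\sigma_1^j\sigma_2^2)^3\,\sigma_1^s\,(\sigma_1\sigma_2)^{6k-3}.
\]
\item Let $n=3,4$ and $4\mid m$. Choose integers $a,b$ with
\[
  a\equiv2\pmod s,\qquad a\equiv3\pmod q,\qquad ab\equiv1+m\pmod{2m},
\]
and with $a\not\equiv b\pmod3$ if $3\nmid m$. Then $B_n[m]=\ncl{\eta_1,\eta_2}$, where
\[
  \eta_1\coloneqq[\sigma_1^s,\sigma_2^q]\,\tau_3,\qquad
  \eta_2\coloneqq\sigma_1^a\sigma_2^b\sigma_1^a\,(\sigma_2^b\sigma_1^a\sigma_2^b)^{-1}.
\]
\end{enumerate}
\end{maintheorem}

The integers in (b) and (c) always exist. In (b), choose the sign so that $s\equiv\pm\gcd(m,12)\pmod3$, and then solve for $j$ modulo $4$ and modulo $s$. In (c), $a$ is a unit modulo $2m$, and $b$ may be changed by multiples of $2m$.

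By A'Campo \cite{AC79}, $B_{2g+1}/B_{2g+1}[m]\cong\Sp_{2g}(\ZZ/m\ZZ)$ for odd $m$. Also $B_3/B_3[m]\cong\SL_2(\ZZ/m\ZZ)$ for every $m$. Theorem~\ref{thm:main} therefore gives short presentations of these finite groups.

\begin{maincorollary}\label{cor:presentations}
For $g\geq1$ and odd $m$, the group $\Sp_{2g}(\ZZ/m\ZZ)$ is obtained from $B_{2g+1}$ by adding one relation. The group $\SL_2(\ZZ/m\ZZ)$ has a presentation with two generators and two relations if $4\nmid m$, and with two generators and three relations if $4\mid m$.
\end{maincorollary}

One may prefer generators that are powers of twists, as in \eqref{eq:BH}. We determine exactly when the twists about five points can be left out.

\begin{maintheorem}\label{thm:twists}
Let $n\geq5$. If $3\nmid m$, then
\[
  B_n[m]=\ncl{\sigma_1^m,\ \tau_3}.
\]
If $3\mid m$, then the index of $\ncl{\sigma_1^m,\tau_3}$ in $B_n[m]$ is $3$ for $n=5$ and infinite for $n\geq6$.
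\end{maintheorem}

The proofs have two parts. We first show that killing the proposed generators pushes $B_n[m]$ into the upper central series. We then check that they generate the group of coinvariants $B_n[m]/[B_n,B_n[m]]$, which we prove is $\ZZ$ if $4\nmid m$ and $\ZZ\oplus\ZZ/2\ZZ$ if $4\mid m$. For $n\geq5$ this computation rests on Deligne's theorem that a certain central extension of $\Sp_4(\ZZ)$ is not residually finite.

\subsection*{Related work}
Margalit asked for generating sets of $B_n[m]$ in \cite[Problem 3.5]{Mar19}. The closest earlier work is \cite{BH24}, whose results we use. Before that, Assion \cite{Ass78} treated level $3$, and Wajnryb \cite{Waj91} treated odd prime levels, using up to four normal generators. Brendle and Margalit \cite{BM18} treated level $4$, and Stylianakis \cite{Sty18} treated certain even levels. See \cite{BH24} for further history, including Nakamura's normal generators at level $4$. Bellingeri, Damiani, Ocampo and Stylianakis \cite{BDOS25} describe $B_n[m]/\ncl{\sigma_1^m}$ in the cases where it is finite. The case $m=3$ of Theorem~\ref{thm:twists} is contained in this literature.

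For $n=3$ and $m$ odd, Theorem~\ref{thm:main} is essentially the deficiency zero presentation of $\SL_2(\ZZ/m\ZZ)$ due to Campbell and Robertson \cite{CR80}. We borrow their device of multiplying relators together, showing that the factors become central, and finishing with the Schur multiplier. The braid $\xi$ is modeled on their relator. Our treatment of three strands also draws on the presentations of Behr and Mennicke \cite{BM68} and Hsu \cite{Hsu96}, and on Beyl's computation of Schur multipliers \cite{Bey86}.

Deligne's theorem was used to bound the Schur multipliers of finite symplectic groups by Funar and Pitsch \cite{FP20}. For closed surfaces of genus at least $3$, Lanier and Margalit \cite{LM22} showed that every level $m$ congruence subgroup of the mapping class group is the normal closure of one element. Theorem~\ref{thm:main} shows that the braid analog holds precisely when $4\nmid m$.

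\begin{remark}
Our results concern normal generation. They do not give small finite generating sets for $B_n[m]$ as an abstract group. In particular, we do not know whether, for large fixed $n$, the number of generators needed is bounded independently of $m$. Luo and Watanabe \cite{LW26} recently proved such a bound for the first Betti number when $n\geq7$ is odd.
\end{remark}

\subsection*{Outline of the paper}
Sections~\ref{sec:burau} and~\ref{sec:background} contain background, together with the homomorphism that gives the lower bound in Theorem~\ref{thm:main}. Section~\ref{sec:central} shows that our generators make $B_n[m]$ hypercentral. Section~\ref{sec:reduction} derives the main theorems from the computation of the coinvariants, which is carried out in Section~\ref{sec:coinvariants}.

\section{The integral Burau representation and its coinvariants}\label{sec:burau}

We follow the conventions of \cite[Section 2]{BH24}. Give $\ZZ^n$ the alternating form with $\langle e_i,e_j\rangle=1$ for $i<j$. Put $c_i\coloneqq e_i-e_{i+1}$, and let $W_n$ be the span of $c_1,\ldots,c_{n-1}$. Then $\langle c_i,c_{i+1}\rangle=1$, and $\langle c_i,c_j\rangle=0$ for $|i-j|\geq2$. We have $\rho_n(\sigma_i)=T_{c_i}$, where
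\[
  T_x(v)\coloneqq v-\langle v,x\rangle x.
\]
So $B_n$ preserves the form, the lattice $W_n$, and the sum of the coordinates. For odd $n$ the form on $W_n$ is unimodular, and $\BI_n$ and $B_n[m]$ are the kernels of the actions on $W_n$ and $W_n/mW_n$. In the basis $c_1,c_2$ of $W_3$,
\[
  \sigma_1\mapsto\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix},\qquad
  \sigma_2\mapsto\begin{psmallmatrix}1&0\\-1&1\end{psmallmatrix},\qquad
  \delta\coloneqq(\sigma_1\sigma_2)^3\mapsto-I.
\]
The braid $\delta$ is central in $B_3$, and $\delta^2=\tau_3$. Under the standard inclusion $B_k\leq B_n$ we have $B_k[m]=B_k\cap B_n[m]$.

\begin{theorem}[\cite{BMP15,BH24}]\label{thm:known}
Let $m\geq1$.
\begin{enumerate}[label=(\alph*)]
\item $\BI_5$ is normally generated in $B_5$ by $\tau_3$ and $\tau_5$.
\item For $n\geq5$, equation \eqref{eq:BH} holds. In particular, $B_n[m]$ is the normal closure of $B_5[m]$ in $B_n$.
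\item $B_4[m]$ is the normal closure of $B_3[m]$ in $B_4$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem C]{BMP15}. Part (c) is the theorem of \cite{BH24} for $n=3,4$, applied with $R=B_3[m]$.

\begin{definition}[\textbf{Coinvariants}]
Let $C_n(m)\coloneqq B_n[m]/[B_n,B_n[m]]$. This is an abelian group, written additively, in which conjugate braids have the same class.
\end{definition}

We need two homomorphisms on $C_n(m)$. The first is the exponent sum $\ell\colon B_n\to\ZZ$, given by $\ell(\sigma_i)=1$. Its kernel is the commutator subgroup $B_n'$, and $\ell(\tau_3)=12$ and $\ell(\tau_5)=40$. The abelianization of $\SL_2(\ZZ/m\ZZ)$ is cyclic of order $\gcd(m,12)$. Together with Theorem~\ref{thm:known}, this gives
\[
  \ell(B_n[m])=d\ZZ,\qquad\text{where }
  d\coloneqq\begin{cases}\gcd(m,12)&n=3,4,\\ \gcd(m,4)&n\geq5.\end{cases}
\]
The second homomorphism exists when $m$ is even. For $\gamma\in B_n[m]$ write $\rho_n(\gamma)=I+mX$, and set
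\[
  \psi_m(\gamma)\coloneqq\sum_{i<j}X_{ij}\bmod2.
\]

\begin{lemma}\label{lem:psi}
For even $m$, the map $\psi_m$ induces a homomorphism $C_n(m)\to\ZZ/2\ZZ$. It vanishes on $B_n[2m]$, and $\psi_m(\sigma_1^m)=1$. If $m=qs$ with $s$ odd, then $\psi_m$ is the restriction of $\psi_q$.
\end{lemma}

\begin{proof}
Since $m$ is even, $\gamma\mapsto X\bmod2$ is a homomorphism with kernel $B_n[2m]$. Let $J$ be the Gram matrix of the form, and let $E$ be the all-ones matrix. Invariance of the form gives $X^{\mathsf T}J+JX\equiv0\pmod2$, and invariance of the coordinate sum gives $EX=0$. As $J\equiv E+I\pmod2$, the matrix $X$ is symmetric modulo $2$. Modulo $2$ the group $B_n$ acts by permutation matrices, so $\psi_m$ is invariant under conjugation. For $\gamma=\sigma_1^m$ we have $X=\begin{psmallmatrix}1&1\\-1&-1\end{psmallmatrix}\oplus0$. The last assertion holds because $I+mX=I+q(sX)$.
\end{proof}

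Define $\theta\colon C_n(m)\to A_m$ by
\[
  \begin{array}{lll}
  A_m\coloneqq\ZZ, & \theta\coloneqq\ell/d & \text{if }4\nmid m,\\[2pt]
  A_m\coloneqq\ZZ\oplus\ZZ/2\ZZ, & \theta\coloneqq(\ell/d,\psi_m) & \text{if }4\mid m.
  \end{array}
\]

\begin{proposition}\label{prop:onto}
For all $n\geq3$ and $m\geq1$, the map $\theta$ is surjective.
\end{proposition}

\begin{proof}
The map $\ell/d$ is onto $\ZZ$. If $4\mid m$, then $12/d$ is odd, and $\theta(\tau_3)=(12/d,0)$ and $\theta(\sigma_1^m)=(m/d,1)$. Hence the image also contains $(0,1)$.
\end{proof}

\section{Background on $\SL_2(\ZZ/m\ZZ)$ and $\Sp_4(\ZZ)$}\label{sec:background}

We use the following three published results.

\begin{theorem}[Behr--Mennicke \cite{BM68}, see also {\cite[Section 3]{Hsu96}}]\label{thm:BM}
Let $s$ be odd and $2j\equiv1\pmod s$. Then $\SL_2(\ZZ/s\ZZ)$ is the quotient of $B_3$ by the relations
\[
  \sigma_1^s=1,\qquad\delta^2=1,\qquad(\sigma_1^j\sigma_2^2)^3=\delta.
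\]
\end{theorem}

\begin{theorem}[Beyl \cite{Bey86}]\label{thm:Beyl}
The group $H_2(\SL_2(\ZZ/m\ZZ);\ZZ)$ is trivial if $4\nmid m$, and has order $2$ if $4\mid m$.
\end{theorem}

Let $\widetilde{\Sp}_4(\RR)$ be the universal cover of $\Sp_4(\RR)$, and let $\zeta$ generate the infinite cyclic kernel of the covering map. Let $\widetilde{\Sp}_4(\ZZ)$ be the preimage of $\Sp_4(\ZZ)$.

\begin{theorem}[Deligne \cite{Del78}]\label{thm:Deligne}
Every finite index subgroup of $\widetilde{\Sp}_4(\ZZ)$ contains $\zeta^2$.
\end{theorem}

We also need a counterpart of Theorem~\ref{thm:BM} for powers of $2$. Its proof is the usual Bruhat decomposition argument over a local ring; compare \cite[Section 3]{Hsu96}.

\begin{lemma}\label{lem:2adic}
Let $q$ be a power of $2$ and $3b\equiv1\pmod q$. Let $G$ be the quotient of $B_3$ by the relations $\sigma_1^q=1$ and $\sigma_1^3\sigma_2^b\sigma_1^3=\sigma_2^b\sigma_1^3\sigma_2^b$. Then the image of $B_3[q]$ in $G$ is central.
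\end{lemma}

\begin{proof}
Both relations hold in $\SL_2(\ZZ/q\ZZ)$, so the image in question is the kernel of $G\to\SL_2(\ZZ/q\ZZ)$. Write $y,z\in G$ for the images of $\sigma_1,\sigma_2$, and read their exponents in $\ZZ/q\ZZ$.

Call a unit $t$ \emph{good} if $y^t$ and $z^{1/t}$ satisfy the braid relation. For good $t$, conjugation by $w_t\coloneqq y^tz^{1/t}y^t$ interchanges $y^t$ and $z^{1/t}$. Putting $w\coloneqq w_1$ and $h_t\coloneqq w^{-1}w_t$, we obtain
\[
  h_tyh_t^{-1}=y^{1/t^2},\qquad h_tzh_t^{-1}=z^{t^2}.
\]
The units $1$ and $3$ are good. If $t$ is good, then so is $-t$, by inverting the braid relation, and so is $9t$, by conjugating it with $h_3^{-1}$. Every unit has the form $\pm3^i$, so all units are good.

Let $Y=\langle y\rangle$ and $Z=\langle z\rangle$, and let $H$ be the group generated by the $h_t$. Then $H$ normalizes $Y$ and $Z$, and it contains $w^2=h_{-1}^{-1}$. Let $P$ be the subgroup $YH$. We claim that
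\[
  G=ZP\cup YwP.
\]
Left multiplication by $w$ interchanges the two sets on the right, and left multiplication by $y$ preserves $YwP$. If $u=1/t$ is a unit, then $z^u=y^{-t}wh_ty^{-t}\in YwP$, so $yz^uP\subseteq YwP$. If $u$ is not a unit, then $u-1$ is a unit, so
\[
  yz^uP=wy^{-1}z^{u-1}P\subseteq wYwP=ZP.
\]
The elements $y$ and $w$ generate $G$, and $y$ has finite order, so the claim follows.

In $\SL_2(\ZZ/q\ZZ)$ the element $w_t$ maps to $\begin{psmallmatrix}0&t\\-1/t&0\end{psmallmatrix}$. So $H$ maps to diagonal matrices, and $YwP$ maps to matrices whose lower left entry is a unit. An element of the kernel therefore has the form $z^uy^vh$ with $h\in H$, and its off-diagonal entries show that $u=v=0$. Finally, $h$ normalizes $Y$ and $Z$, each of which injects into $\SL_2(\ZZ/q\ZZ)$. Since $h$ maps to the identity, it commutes with $y$ and $z$.
\end{proof}

\section{Making the level $m$ subgroup hypercentral}\label{sec:central}

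Call a subset $R\subseteq B_n[m]$ \emph{centralizing} if the image of $B_n[m]$ in $B_n/\ncl R$ lies in a finite term of the upper central series. This notion separates normal generation into two questions.

\begin{lemma}\label{lem:criterion}
A subset $R\subseteq B_n[m]$ normally generates $B_n[m]$ if and only if it is centralizing and its image generates $C_n(m)$.
\end{lemma}

\begin{proof}
Both conditions are clearly necessary. Conversely, let $G=B_n/\ncl R$ and $N=B_n[m]/\ncl R$. The second condition says that $N=[G,N]$. The first says that $[G,[G,\ldots,[G,N]\ldots]]$ is trivial for some number of brackets. Hence $N=1$.
\end{proof}

In this section we verify the first condition for the braids in Theorem~\ref{thm:explicit}.

\subsection{Five strands}

\begin{proposition}\label{prop:five}
For every $k\in\ZZ$, the set $\{\sigma_1^m\beta_k\}\subseteq B_5[m]$ is centralizing.
\end{proposition}

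\begin{proof}
We work in $G=B_5/\ncl{\sigma_1^m\beta_k}$, where $\tau_5$ is central. Each of $\tau_3$, $\tau_3'$ and $\tau_5$ commutes with $\sigma_2$, hence so does $\sigma_1^m=\beta_k^{-1}$. Since $\sigma_1^m$ also commutes with $\sigma_1$, $\sigma_3$ and $\sigma_4$, it is central, and so is $\beta_k$.

It follows that $\tau_3=\beta_k\tau_5^k(\tau_3')^{1-3k}$ commutes with $\sigma_3$. It also commutes with $\sigma_1$, $\sigma_2$ and $\sigma_4$, so it is central. By \eqref{eq:BH}, the image of $B_5[m]$ in $G$ is central.
\end{proof}

\subsection{Three strands}

The next lemma lets us treat the odd and even parts of the level separately.

\begin{lemma}\label{lem:split}
Let $r$ and $s$ be coprime, and let $G$ be a quotient of $B_3$ in which $\sigma_1^s$ commutes with $\sigma_2^r$. If a subgroup $N\leq G$ has central image in both $G/\ncl{\sigma_1^r}$ and $G/\ncl{\sigma_1^s}$, then $[G,[G,N]]=1$.
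\end{lemma}

\begin{proof}
Conjugating by $\sigma_1\sigma_2\sigma_1$ shows that $\sigma_2^s$ commutes with $\sigma_1^r$. So the subgroups $G_r=\langle\sigma_1^r,\sigma_2^r\rangle$ and $G_s=\langle\sigma_1^s,\sigma_2^s\rangle$ centralize each other. Together they generate $G$. Hence both are normal, and $G_r\cap G_s$ is central. By hypothesis $[G,N]\leq G_r\cap G_s$.
\end{proof}

We will use Theorem~\ref{thm:BM} in the following form, where $s$ is odd and $2j\equiv1\pmod s$.
\begin{equation}\label{eq:odd}
  \parbox{0.8\textwidth}{If $\sigma_1^s$ is trivial and $(\sigma_1^j\sigma_2^2)^3$ is central in a quotient of $B_3$, then the image of $B_3[s]$ in that quotient is central.}
\end{equation}

\begin{proposition}\label{prop:xi}
If $4\nmid m$, then $\xi\in B_3[m]$ and $\{\xi\}$ is centralizing.
\end{proposition}

\begin{proof}
We have $\xi=(\sigma_1^j\sigma_2^2)^3\sigma_1^s\delta^{2k-1}$, which lies in $B_3[s]$ by Theorem~\ref{thm:BM}. In $B_3/\ncl{\sigma_1^2}\cong S_3\cong\SL_2(\ZZ/2\ZZ)$, the braid $\xi$ maps to $\sigma_1^{3j+s}$, and $3j+s\equiv m\pmod2$. Since $m$ is $s$ or $2s$, we conclude that $\xi\in B_3[m]$.

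Let $G=B_3/\ncl\xi$. In $G$, the element $\sigma_1^s$ is a power of $\sigma_1^j\sigma_2^2$ times a central element. It therefore commutes with $\sigma_1^j\sigma_2^2$, and hence with $\sigma_2^2$. We apply Lemma~\ref{lem:split} with $r=2$ to the image of $B_3[m]$.

In $G/\ncl{\sigma_1^s}$ this image is central by \eqref{eq:odd}. The group $G/\ncl{\sigma_1^2}$ is a quotient of $S_3$. If $m$ is even, the image of $B_3[m]$ in it is trivial. If $m$ is odd, the whole group is trivial, because $\xi$ maps to a transposition.
\end{proof}

\begin{proposition}\label{prop:eta}
If $4\mid m$, then $\eta_1,\eta_2\in B_3[m]$ and $\{\eta_1,\eta_2\}$ is centralizing.
\end{proposition}

\begin{proof}
The commutator $[\sigma_1^s,\sigma_2^q]$ lies in $B_3[s]\cap B_3[q]=B_3[m]$. Since $ab\equiv1\pmod m$, the braids $\sigma_1^a$ and $\sigma_2^b$ satisfy the braid relation in $\SL_2(\ZZ/m\ZZ)$. Thus $\eta_1,\eta_2\in B_3[m]$.

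As $\delta$ is central, it is enough to show that the image of $B_3[m]$ lies in the second center of $G=B_3/\ncl{\eta_1,\eta_2,\delta}$. In $G$ the elements $\sigma_1^s$ and $\sigma_2^q$ commute, so we apply Lemma~\ref{lem:split} with $r=q$.

In $G/\ncl{\sigma_1^q}$ the image of $B_3[m]$ is central by Lemma~\ref{lem:2adic}, because $a\equiv3\pmod q$. In $G/\ncl{\sigma_1^s}$ the elements $\sigma_1^a=\sigma_1^2$ and $\sigma_2^b$ generate the group and satisfy the braid relation. So $(\sigma_1^2\sigma_2^b)^3$ is central there, and so is its conjugate $(\sigma_1^b\sigma_2^2)^3$. Since $2b\equiv1\pmod s$, the image of $B_3[m]$ is central by \eqref{eq:odd}.
\end{proof}

\section{Reduction of the main theorems to a result on coinvariants}\label{sec:reduction}

The remaining ingredient is the following theorem, which is proved in Section~\ref{sec:coinvariants}.

\begin{theorem}\label{thm:coinv}
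For all $n\geq3$ and $m\geq1$, the map $\theta\colon C_n(m)\to A_m$ is an isomorphism.
\end{theorem}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:explicit} from Theorem~\ref{thm:coinv}}

\begin{proof}
The group $A_m$ is nontrivial, and it is not cyclic when $4\mid m$. So Proposition~\ref{prop:onto} gives the lower bounds in Theorem~\ref{thm:main}. The upper bounds follow from Theorem~\ref{thm:explicit}, which we now prove.

By Theorem~\ref{thm:known} we may take $n=5$ in (a), and $n=3$ in (b) and (c). The proposed generating sets are centralizing by Propositions~\ref{prop:five}, \ref{prop:xi} and~\ref{prop:eta}; for the pair in (a), note that $\ncl{\sigma_1^m,\beta_1}$ contains $\sigma_1^m\beta_1$. By Lemma~\ref{lem:criterion} and Theorem~\ref{thm:coinv}, it remains to check that their images under $\theta$ generate $A_m$.

(a) We have $\beta_k\in\BI_5$ and $\ell(\beta_k)=36k-40k=-4k$. Suppose that $4\nmid m$. Then $\ell(\sigma_1^m)=m$ and $\ell(\beta_1)=-4$ generate $d\ZZ$. Moreover, for $k=\lfloor(m+1)/4\rfloor$ we have $\ell(\sigma_1^m\beta_k)=m-4k=\pm d$. If instead $4\mid m$, then $\theta(\sigma_1^m)=(m/4,1)$ and $\theta(\beta_1)=(-1,0)$ generate $A_m$.

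(b) We have $\ell(\xi)=3j+s+12k=\pm d$.

(c) Since $[\sigma_1^s,\sigma_2^q]\in[B_3,B_3[q]]$, Lemma~\ref{lem:psi} gives $\theta(\eta_1)=(12/d,0)$. Let $\eta_2^0$ be the braid obtained from $\eta_2$ by replacing $b$ with $b-m$. As $a$ is odd, $a(b-m)\equiv1\pmod{2m}$, so $\eta_2^0\in B_3[2m]$. Modulo $[B_3,B_3[m]]$ the braid $\sigma_2^m$ is central, so $\eta_2$ and $\eta_2^0\sigma_2^{-m}$ have the same class in $C_3(m)$. Therefore
\[
  \theta(\eta_2)=\big((a-b)/d,\ 1\big).
\]
If $3\mid m$, then $d=12$, and the two elements generate $A_m$. If $3\nmid m$, then $d=4$, and they generate $A_m$ because $3\nmid a-b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:twists} from Theorem~\ref{thm:coinv}}

\begin{proof}
First let $n=5$. By \eqref{eq:BH}, the group $B_5[m]/\ncl{\sigma_1^m,\tau_3}$ is generated by the central element $\tau_5$. It is therefore the quotient of $C_5(m)$ by the classes of $\sigma_1^m$ and $\tau_3$. By Theorem~\ref{thm:coinv}, this quotient is
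\[
  d\ZZ/(m\ZZ+12\ZZ)\quad\text{if }4\nmid m,\qquad
  (\ZZ\oplus\ZZ/2\ZZ)/\langle(m/4,1),(3,0)\rangle\quad\text{if }4\mid m.
\]
In both cases it has order $\gcd(m,3)$. This proves the theorem for $n=5$. When $3\nmid m$, Theorem~\ref{thm:known}(b) extends it to all $n\geq5$.

Now let $3\mid m$ and $n\geq6$. By Coxeter \cite{Cox59}, $B_3/\ncl{\sigma_1^3}$ has order $24$, and $B_n/\ncl{\sigma_1^3}$ is infinite. The first group is thus $\SL_2(\ZZ/3\ZZ)$, so $\tau_3\in\ncl{\sigma_1^3}$. Hence $\ncl{\sigma_1^m,\tau_3}\leq\ncl{\sigma_1^3}$ has infinite index in $B_n$, and so also in $B_n[m]$.
\end{proof}

\section{Proof of the result on coinvariants}\label{sec:coinvariants}

We now prove Theorem~\ref{thm:coinv}. We know that $\theta$ is surjective. By Theorem~\ref{thm:known}, the natural maps $C_3(m)\to C_4(m)$ and $C_5(m)\to C_n(m)$, for $n\geq5$, are surjective, and they commute with $\theta$. So it suffices to prove that $\theta$ is injective for $n=3$ and $n=5$. We use the following part of the five-term exact sequence:
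\begin{equation}\label{eq:five-term}
  H_2(B_n/B_n[m];\ZZ)\longrightarrow C_n(m)\xrightarrow{\ \ell\ }\ZZ.
\end{equation}

\subsection{Step one: three strands}
By \eqref{eq:five-term} and Theorem~\ref{thm:Beyl}, the kernel of $\ell$ on $C_3(m)$ is trivial if $4\nmid m$, and has order at most $2$ if $4\mid m$. In the second case $\psi_m$ is nonzero on this kernel, by Proposition~\ref{prop:onto}. So $\theta$ is injective for $n=3$.

From now on $n=5$. Let $p$, $t_3$ and $t_5$ be the classes of $\sigma_1^m$, $\tau_3$ and $\tau_5$ in $C_5(m)$. They generate $C_5(m)$ by \eqref{eq:BH}. We will find two relations among them.

\subsection{Step two: the relation $3t_5=10t_3$}
Identify $\Sp(W_5)$ with $\Sp_4(\ZZ)$. For $x\in W_5$, lift the one-parameter subgroup through $T_x$ to $\widetilde{\Sp}_4(\RR)$, and let $\widetilde T_x$ be the resulting lift of $T_x$. Then $\widetilde T_{-x}=\widetilde T_x$, and conjugation by any lift of $g\in\Sp_4(\ZZ)$ carries $\widetilde T_x$ to $\widetilde T_{gx}$. We have $T_{c_i}c_j=c_j$ for $|i-j|\geq2$, and $T_{c_i}T_{c_{i+1}}c_i=-c_{i+1}$. Hence $\sigma_i\mapsto\widetilde T_{c_i}$ defines a homomorphism
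\[
  \tilde\rho\colon B_5\to\widetilde{\Sp}_4(\ZZ),
\]
and $\tilde\rho^{-1}(\langle\zeta\rangle)=\BI_5$.

We evaluate $\tilde\rho$ on $\tau_3$ and $\tau_5$. In the universal cover of $\SL_2(\RR)$, the element $(\widetilde T_{c_1}\widetilde T_{c_2})^6$ generates the fundamental group \cite[Section 10]{Mil71}. The inclusion $\SL_2(\RR)\to\Sp_4(\RR)$ induces an isomorphism of fundamental groups. So, replacing $\zeta$ by $\zeta^{-1}$ if necessary,
\[
  \tilde\rho(\tau_3)=\zeta.
\]
Next, $-T_{c_1}T_{c_2}T_{c_3}T_{c_4}$ cyclically permutes $c_1,c_2,c_3,c_4,-(c_1+\cdots+c_4)$. Thus $(\sigma_1\sigma_2\sigma_3\sigma_4)^5$ acts on $W_5$ as $-I$, and $\tilde\rho(\tau_5)$ is the square of a lift of $-I$. The circle of scalars in $\mathrm U(2)\leq\Sp_4(\RR)$ passes through $-I$ and represents $\zeta^{\pm2}$. So one lift of $-I$ has square $\zeta^{\pm2}$, and all lifts have squares in $\langle\zeta^2\rangle$. Therefore
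\[
  \tilde\rho(\tau_5)=\zeta^{2i}\quad\text{for some }i\in\ZZ.
\]
The braid $\omega\coloneqq\tau_5^3\tau_3^{-10}$ then satisfies $\ell(\omega)=0$ and $\tilde\rho(\omega)=\zeta^{6i-10}$. This is a nontrivial even power of $\zeta$.

Let $K\coloneqq[B_5,B_5[m]]\leq B_5'$. We must show that $\omega\in K$, and we deduce this from two claims.

\emph{Claim 1: $B_5'\cap\ker\tilde\rho\leq K$.} An element of the left side lies in $\BI_5$. By Theorem~\ref{thm:known}(a), it is congruent to some $\tau_3^x\tau_5^y$ modulo $[B_5,\BI_5]$. Both $\ell$ and $\tilde\rho$ kill $[B_5,\BI_5]$, so $12x+40y=0$ and $x+2iy=0$. As $24i\neq40$, we get $x=y=0$. So the element lies in $[B_5,\BI_5]\leq K$.

\emph{Claim 2: $\tilde\rho(K)$ has finite index in $\widetilde{\Sp}_4(\ZZ)$.} By \eqref{eq:five-term}, the group $(B_5'\cap B_5[m])/K$ is finite, so $K$ has finite index in $B_5'$. It therefore suffices to consider $\tilde\rho(B_5')$. The image of $B_5$ in $\Sp_4(\ZZ)$ has finite index \cite{AC79}. This image has finite abelianization, since $\tau_3\in\BI_5$ and $\ell(\tau_3)\neq0$. So the image of $B_5'$ in $\Sp_4(\ZZ)$ also has finite index. Finally, $\tilde\rho(B_5')$ contains $\tilde\rho(\omega)$, which generates a finite index subgroup of $\langle\zeta\rangle$.

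By Claim 2 and Theorem~\ref{thm:Deligne}, $\tilde\rho(K)$ contains $\zeta^2$, and hence contains $\tilde\rho(\omega)$. Since $\omega\in B_5'$, Claim 1 gives $\omega\in K$. That is, $3t_5=10t_3$.

Put $u\coloneqq t_5-3t_3$. Then $\ell(u)=4$, $t_3=3u$ and $t_5=10u$. So the image of $\BI_5$ in $C_5(m)$ is $\ZZ u$, and $C_5(m)$ is generated by $p$ and $u$.

\subsection{Step three: the order of $p$ modulo $u$}
Let $e=4$ if $m$ is odd, and $e=2$ if $m$ is even. We show that $ep\in\ZZ u$.

The braid $\sigma_1^{3em}\tau_3^{-em/4}\in B_3[m]$ has exponent sum zero. When $m$ is even it is also killed by $\psi_m$, since $3e$ is even. By step one it is trivial in $C_3(m)$, and hence in $C_5(m)$. Thus
\begin{equation}\label{eq:3e}
  3ep\in\ZZ u.
\end{equation}

To remove the factor $3$ we use an identity of commuting transvections, of the kind that appears in \cite[Section 6]{BH24}. The braid $(\sigma_2\sigma_3)^3$ negates $c_3$. It fixes $c_1+c_3$, which is orthogonal to $c_2$ and $c_3$. So it carries $c_1$ to $c_1+2c_3$. The braid $(\sigma_3\sigma_4)^3$ negates $c_3$ and fixes $c_1$, so it carries $c_1+2c_3$ to $c_1-2c_3$. Hence there are half-twists $\sigma_\pm\in B_5$ with $\rho_5(\sigma_\pm)=T_{c_1\pm2c_3}$. Since $\langle c_1,c_3\rangle=0$, we have
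\[
  T_{c_1+2c_3}^m\,T_{c_1-2c_3}^m=T_{c_1}^{2m}\,T_{c_3}^{8m}.
\]
So $\sigma_+^m\sigma_-^m\sigma_1^{-2m}\sigma_3^{-8m}$ lies in $\BI_5$. Its class in $C_5(m)$ is $-8p$, and therefore $8p\in\ZZ u$. Since $\gcd(8,3e)=e$, combining this with \eqref{eq:3e} gives $ep\in\ZZ u$.

\subsection{Step four: conclusion}
Comparing exponent sums shows that $ep=(em/4)u$. So $C_5(m)$ is a quotient of the abelian group with generators $p,u$ and this single relation. That group is
\[
  \ZZ\oplus\ZZ/\gcd(e,em/4)\ZZ\ \cong\ A_m.
\]
We thus have surjections $A_m\to C_5(m)\xrightarrow{\theta}A_m$. A surjective endomorphism of a finitely generated abelian group is injective, so $\theta$ is an isomorphism. This proves Theorem~\ref{thm:coinv}.\qed

\end{document}
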